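\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\e}{\epsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tr}{\operatorname{tr}}
\font\cyr=wncyr10 at 12pt
\newcommand{\Sha}{\hbox{\cyr X}}

\begin{document}

\begin{center}
{\large\sc Non-vanishing of Central Values and Derivatives\\
of Hecke L-functions Ramified Only at the Discriminant}

\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{1}

Fix an imaginary quadratic field $K$ with discriminant $-D<-4$, integers $\OO$
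and class number $h$. We study the Hecke characters $\chi$ of $K$, of conductor
$\ff$, which have the following properties.
\begin{align}
&\chi(\bar\fa)=\overline{\chi(\fa)}\ \text{ whenever $\fa$ is prime to $\ff$.}\label{c1}\\
&\chi(\alpha\OO)=\e(\alpha)\alpha\ \text{ for some character $\e$ of $(\OO/\ff)^*$.}\label{c2}\\
&\text{Every prime factor of $\ff$ divides $D$.}\label{c3}
\end{align}
Write $m$ for the order of $\e^2$. The characters with $m=1$ are Rohrlich's
canonical characters. A given field has at most $2h$ of those, but it has
infinitely many characters satisfying (\ref{c1})--(\ref{c3}).

By (\ref{c1}), the completed L-function obeys
$\Lambda(s,\chi)=W(\chi)\Lambda(2-s,\chi)$ with $W(\chi)=\pm1$. For canonical
$\chi$, its order at $s=1$ is as small as this sign permits. That was proved by
Montgomery and Rohrlich \cite{MR} when $W(\chi)=1$, and by Miller and Yang
\cite{MY} when $W(\chi)=-1$. We show that $\e$ need not be quadratic.

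\begin{thm}\label{main}
Let $\chi$ satisfy (\ref{c1})--(\ref{c3}), with $m$ prime to $6$. (This is
automatic if $D$ is prime to $6$.)

(a) If $W(\chi)=-1$, then $\Lambda'(1,\chi)\ne0$.

(b) If $W(\chi)=1$, then $\Lambda(1,\chi)\neq0$.
\end{thm}

For a fixed field, the conclusion was known for all but finitely many $\chi$.
This is Rohrlich's theorem on anticyclotomic towers \cite{Ro}, which followed
work of Greenberg \cite{Gre} and was extended to $h>1$ by Jia \cite{Ji}. Those
proofs do not identify the exceptional set, and Theorem~\ref{main} says that it
is empty. We have not been able to prove the same when $2$ or $3$ divides $m$.
In Theorem~\ref{unif} we show that there are then at most finitely many
exceptions in all fields $K$ taken together.

The canonical characters of $\Q(\sqrt{-p})$ belong to Gross's elliptic curve
$A(p)$ \cite{Gro}. Theorem~\ref{main} and the results of Gross--Zagier \cite{GZ}
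and Kolyvagin--Logachev \cite{KL} determine its rank throughout the ramified
anticyclotomic tower.

\begin{cor}\label{ap}
Let $p>3$ be a prime with $p\equiv3\pmod4$, and let $H_n$ be the ring class field
of $\Q(\sqrt{-p})$ of conductor $p^n$. For every $n\ge0$,

(a) \quad $\operatorname{rank}_\Z A(p)(H_n)=h\left(p^n-\left(\frac2p\right)\right)$;

(b) \quad $\Sha(A(p)/H_n)$ is finite.
\end{cor}

The case $n=0$ is in \cite{MY}. The distribution of root numbers in such towers,
and the resulting growth of the rank for sufficiently large $n$, are studied in
\cite{LiX} and \cite{BKNO}.

Section 2 computes the average of $\chi$ over its Galois conjugates and derives
Theorem~\ref{main}(a) from two estimates, which are established in Sections 3
and 4. Part (b) is proved in Section 5, Theorem~\ref{unif} in Section 6, and
Corollary~\ref{ap} in Section 7.

\section{Notation and Strategy}

To begin with we assume only (\ref{c1}) and (\ref{c2}). Put $B=\sqrt{D\,N\ff}$, so
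that $\Lambda(s,\chi)=(B/2\pi)^s\Gamma(s)L(s,\chi)$. Let $\kappa$ be the quadratic
character of $K$, with local components $\kappa_p$. Condition (\ref{c1}) is
equivalent to $\e(n)=\kappa(n)$ for all integers $n$ prime to $\ff$
\cite[Property 1]{Ji}. Hence every ramified prime divides $\ff$, and $\e^2$ is a
character of the product of the groups
\[G_p=(\OO\otimes\Z_p)^*/\Z_p^* .\]
For $p\mid D$ this is a pro-$p$ group. So under (\ref{c3}) each prime factor of $m$
divides $D$.

For squarefree $r\mid D$, let $\fr$ be the ideal of norm $r$. The idelic form of
$\chi$ supplies unitary characters $\e_p$ of $(K\otimes\Q_p)^*$, extending
$\kappa_p$, such that
\begin{equation}\label{loc}
\chi(\fa)=\frac{\alpha}{\sqrt r}\prod_{p\mid N\ff}\e_p(\alpha)
\qquad\text{if $\fa$ is prime to $\ff$ and }\fa\fr=\alpha\OO .
\end{equation}

Let $\tr_K x$ and $\tr_\Q x$ denote the mean of the conjugates of an algebraic
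number $x$ over $K$ and over $\Q$. Set
\[\chi_\av(\fa)=\tr_K\chi(\fa),\qquad L_\av(s)=\sum_\fa\chi_\av(\fa)N\fa^{-s}.\]

\begin{lem}\label{gal}
If $L_\av(1)\ne0$, then $\Lambda(1,\chi)\neq0$. If $W(\chi)=-1$ and
$L_\av'(1)\ne0$, then $\Lambda'(1,\chi)\ne0$.
\end{lem}

\begin{proof}
$L_\av$ is the mean of the L-functions of the conjugates of $\chi$ over $K$. These
come from conjugate newforms of weight 2 on $\Gamma_0(B^2)$, so they have the same
root number. Their central values vanish simultaneously \cite{Sh}. When the root
number is $-1$, so do their central derivatives \cite[Ch.~V, \S1]{GZ}.
\end{proof}

For canonical $\chi$ the average is supported on principal ideals. In general
some other classes survive.

\begin{lem}\label{supp}
Suppose $\chi_\av(\fa)\ne0$. Then $\fa\fr$ is principal for some squarefree $r$
dividing both $D$ and $m$. If $\fa^2=\beta\OO$, the order $n$ of $\e^2(\beta)$ is
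squarefree, and $|\chi_\av(\fa)|\le4\sqrt{n\,N\fa}/\varphi(n)$.
\end{lem}

\begin{proof}
Let $\fa^h=\gamma\OO$, so that $\chi(\fa)^h=\e(\gamma)\gamma$. By Kummer theory
$\chi(\fa)$ has trace zero unless it lies in $\Q^{\rm ab}$. Therefore $X^h-\gamma$
has abelian Galois group over $K$. By Schinzel's theorem \cite[Theorem 2]{Sc},
$\gamma^j$ is then an $h$-th power in $K$, where $j\le2$ is the number of $h$-th
roots of unity in $K$. So $\fa^2$ is principal, and by genus theory
$\fa\fr=\alpha\OO$ for some squarefree $r\mid D$.

Now $\chi(\fa)=\zeta\alpha/\sqrt r$ with $\zeta^4=\e^2(\beta)$. Let $\xi$ be the
character of $\Q(\sqrt r)$. Then $\chi_\av(\fa)\sqrt r/\alpha$ is the mean of
$(\xi(j)+\xi\kappa(j))\zeta^j$ over $j\in\hat\Z^*$, a sum of two normalized Gauss
sums. For a character of conductor $f$, such a Gauss sum is zero unless the order
$n_0$ of $\zeta$ is $f$ times a squarefree number prime to $f$. In that case its
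absolute value is $\sqrt f/\varphi(n_0)$. This proves the claims about
$n=n_0/(n_0,4)$. It also shows that the conductor of $\xi$ or of $\xi\kappa$ divides
$4m$. Thus $m$ is divisible by $r$ or by the squarefree part $r'$ of $Dr$, and the
ideals of norms $r$ and $r'$ lie in the same class.
\end{proof}

\subsection*{A formula for the average}

We now impose the hypotheses of Theorem~\ref{main}, and write $q$ for the product
of the primes dividing $m$. Since $\e^m$ is quadratic, $K$ has canonical
characters, so $D$ is odd or divisible by 8 (see \cite[\S2]{MY}). Put $\theta=1$
in the first case and $\theta=2$ in the second.

For odd $p\mid D$ and $y\in\Z_p$, let $\psi_p(y)=\e_p(1+y\sqrt{-D})$. This defines a
character of $G_p$, which is trivial if $p\nmid m$. Suppose $p^k\|m$ with $k\ge1$.
As $p\ge5$, the map
\[1+y\sqrt{-D}\ \longmapsto\ y-Dy^3/3+D^2y^5/5-\cdots\]
is an isomorphism $G_p\to\Z_p$, and the right side is $\equiv y\pmod{py}$. Hence
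$\psi_p(y)$ has order $p^k/(p^k,y)$, and
\[\psi_p(p^{k-1}y)=e^{2\pi ib_py/p}\qquad\text{for some $b_p$ prime to $p$.}\]
The conductor of $\e_p$ has norm $p^{2k}$ here, and norm $p$ if $p\nmid m$.

If $D$ is even, $\e_2$ is quadratic on units and its conductor has norm $2^5$. The
function $\omega(y)=\e_2(1+y\sqrt{-D/4})$ is even and has period 4. Squaring
$1+\sqrt{-D/4}$ shows that $\omega(2)=\kappa_2(1-D/4)=-1$. Thus
\[\omega(0),\ \omega(1),\ \omega(2),\ \omega(3)\ =\ 1,\ w,\ -1,\ w\]
for a sign $w$. If $D$ is odd we put $w=\kappa(2)$. In both cases
\begin{equation}\label{B}
B=\theta Dm/\sqrt q .
\end{equation}
For integers $u$ and $v$ define
\[\e_0(u,v)=\begin{cases}\kappa(2u),& D\text{ odd and } u\equiv v\ (\mathrm{mod}\ 2),\\
\kappa(u/2)\,\omega(v),&D\text{ and $u$ even},\\ 0,&\text{otherwise.}\end{cases}\]
We write $a\|m$ if $a\mid m$ and $(a,m/a)=1$. In sums over such $a$, the letter $r$
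means the product of the primes dividing $a$. Let $c_n(v)$ be Ramanujan's sum, and
put $f_a(v)=c_{m/a}(v)$ if $(v,a)=1$, and $f_a(v)=0$ otherwise.

\begin{prop}\label{formula}
There are signs $\eta_p$, for $p\mid m$, with the following property. If
$\eta_a=\prod_{p\mid a}\eta_p$ and $\Phi(N)=O(N^{-2})$, then
\begin{equation}\label{avg}
\sum_\fa\chi_\av(\fa)\Phi(N\fa)=\frac1{\varphi(m)}\sum_{a\|m}\eta_a\frac{a^2}{4r}
\sum_{u,v\in\Z}\e_0(u,v)f_a(v)\,u\,\Phi\Big(\frac{a^2u^2+Dv^2}{4r}\Big).
\end{equation}
Moreover $W(\chi)=w\eta_m$.
\end{prop}

\begin{proof}
Let $\fa\fr=\alpha\OO$, where $r\mid q$, $\fa$ is prime to $D$, and
$\alpha=(x+v\sqrt{-D})/2$. We examine the factors in (\ref{loc}).

If $p\nmid m$, then $\e_p(\alpha)$ is $\kappa_p(x/2)$ for odd $p$, and
$\kappa_2(x/2)\omega(v)$ for $p=2$. If $p^k\|m$ and $p\nmid r$, then
$\e_p(\alpha)=\kappa_p(x/2)\psi_p(v/x)$, so
\[\tr_\Q\e_p(\alpha)=\kappa_p(x/2)\,c_{p^k}(v)/\varphi(p^k).\]
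If $p^k\|m$ and $p\mid r$, then $p\nmid v$ and
\[\frac{\e_p(\alpha)}{\sqrt p}=\kappa_p(v/2)\cdot\frac{\e_p(\sqrt{-D})}{\sqrt p}\cdot
\psi_p\Big(\frac{-x}{Dv}\Big).\]
Since $\e_p(\sqrt{-D})^2=\kappa_p(-1)$, the middle factor is $s_p/g_p$, where
$s_p=\pm1$ and $g_p$ is the quadratic Gauss sum modulo $p$. The trace therefore
vanishes unless the last factor has order $p$, that is, unless $p^k\|x$. In that
case
\begin{equation}\label{eta}
\tr_\Q\frac{\e_p(\alpha)}{\sqrt p}=\frac{\eta_p\,\kappa_p(x/2)}{p-1},\qquad
\eta_p=s_p\,\kappa_p(-p^{k-1})\Big(\frac{b_p}p\Big).
\end{equation}

These factors lie in the linearly disjoint fields $\Q(\mu_{p^k})$, so their traces
multiply. Let $a\|m$ have the same prime factors as $r$. The product formula gives
$\prod_{p\mid D}\kappa_p(a)=1$. We conclude that $\tr_\Q(\chi(\fa)/\alpha)$ is zero
unless $x=au$ with $u\in\Z$, and that it then equals
\[\frac{\eta_a\,a}{r\,\varphi(m)}\,\e_0(u,v)f_a(v).\]
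This expression vanishes when $\alpha\fr^{-1}$ is not prime to $D$.

Next we claim that $\chi_\av(\fa)=\frac12\sum\alpha\tr_\Q(\chi(\fa)/\alpha)$, summed
over all pairs $(r,\alpha)$ with $r\mid q$ and $\fa\fr=\alpha\OO$. If there are no
such pairs, this is Lemma~\ref{supp}. If $q\ne D$, the pairs are $(r,\pm\alpha)$,
and $\tr_K=\tr_\Q$ on $\Q(\mu_m)$. If $q=D$, there are also the pairs
$(D/r,\pm\alpha\sqrt{-D}/r)$, and the claim follows from
$\tr_Kz=\tr_\Q z+\sqrt{-D}\,\tr_\Q(z/\sqrt{-D})$. Summing over $\fa$ gives
(\ref{avg}), because the imaginary parts cancel under $v\mapsto-v$.

Finally, take $\Phi(N)=e^{-2\pi Ny/B}$ and write (\ref{avg}) as
$\Theta(y)=\sum_a\eta_a\Theta_a(y)$. The finite Fourier transforms of $f_a$,
$\kappa$ and $\omega$ are $(m/a)f_{m/a}$, $i\sqrt D\,\kappa$ and $2w\omega$. For odd
$D$ the parity condition in $\e_0$ is self-dual, and separating the moduli 2 and $D$
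introduces the factor $\kappa(2)=w$. In view of (\ref{B}), Poisson summation in $u$
and $v$ gives $\Theta_a(1/y)=wy^2\Theta_{m/a}(y)$. So
$\Theta(1/y)=w\eta_my^2\Theta(y)$. The functional equation says that
$\Theta(1/y)=W(\chi)y^2\Theta(y)$, and $\Theta$ is not identically zero.
\end{proof}

Suppose $W(\chi)=-1$, and put
\begin{equation}\label{Phi}
\Phi(N)=\frac1N\int_{2\pi N/B}^\infty e^{-t}\frac{dt}t
=\int_{2\pi/B}^\infty\log\Big(\frac{By}{2\pi}\Big)e^{-Ny}\,dy .
\end{equation}
As in \cite[\S2]{MY}, the functional equation shows that $\frac12L_\av'(1)$ is the
left side of (\ref{avg}). Separating the terms with $v=0$, we get
$\frac12L'_\av(1)=R+C$, where
\begin{align}
R&=\sum_{n\ge1}\kappa(n)\,n\,\Phi(n^2),\label{R}\\
C&=\frac1{\varphi(m)}\sum_{a\|m}\eta_a\frac{a^2}{r}
\sum_{u,v\ge1}\e_0(u,v)f_a(v)\,u\,\Phi\Big(\frac{a^2u^2+Dv^2}{4r}\Big).\label{C}
\end{align}
We shall prove that $R>|C|$. In Section 3 we show that, for every squarefree
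$k\mid D$,
\begin{equation}\label{Rbd}
R>\rho_k(B):=\sum_{d\mid k}\Big(\frac{3.289}{d}-\frac{5.315}{d^{1/2}B^{1/4}}
-\frac{2.483}{B^{1/2}}\Big).
\end{equation}
Section 4 gives two bounds for $C$. Let $\varphi_2(e)=\prod_{p\mid e}(p-2)$ and
\[F(Y)=\begin{cases}0.22\,Y,&Y<1,\\ 2\sqrt{\pi Y}-(\log Y+2.405)\log4,&Y\ge1.\end{cases}\]
The first bound holds when $m=q$, and the second holds for all $m$:
\begin{align}
|C|&\le\frac1{\varphi(q)}\sum_{r\mid q}\ \sum_{e\mid q/r}\varphi_2(e)\,
F\Big(\frac{2\theta r\sqrt q}{\pi e^2}\Big),\label{C1}\\
|C|&\le1.254\,\theta^{3/5}\Big(\frac qm\Big)^{2/5}\prod_{p\mid q}M_p,\qquad
M_p=\frac{p^{3/10}}{p-1}\Big(p^{3/5}+1+\frac{p-2}{p^{6/5}}\Big).\label{C2}
\end{align}
Each of the three terms of $M_p$ decreases for $p\ge5$. For $p=5,7,11,13,17,19$,
the value of $M_p$ is less than
\[1.646,\quad1.404,\quad1.175,\quad1.110,\quad1.020,\quad0.988\]
respectively. In particular $C$ is bounded by an absolute constant.

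\subsection*{Examples: four small cases}

For four pairs $(D,m)$ the bound (\ref{Rbd}) is too weak, and we sum the rapidly
convergent series (\ref{R}) instead. For $(7,7)$ we also sum the absolute values of
the terms of (\ref{C}). The norms $2,4,8,11$ contribute about
$0.260$, $0.052$, $0.011$, $0.001$. For the other three pairs we use (\ref{C1}).
\begin{center}
\begin{tabular}{c|cccc}
$(D,m)$&$(7,7)$&$(11,11)$&$(15,5)$&$(35,35)$\\ \hline
$R>$&0.8&1.15&1.4&2.5\\
$|C|<$&0.4&1.03&1.0&2.17
\end{tabular}
\end{center}

\subsection*{Proof of Theorem~\ref{main}(a)}

By Lemma~\ref{gal} it is enough to check that $R>|C|$. The case $m=1$ is the
theorem of \cite{MY}, so we assume that $m>1$ and that $(D,m)$ is not one of the four
examples. In the tables below, a starred entry comes from (\ref{C1}) and the other
bounds for $|C|$ come from (\ref{C2}). The last column uses the fact that $\rho_k$
is increasing.

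First let $D$ be odd. The lower bounds for $B$ follow from (\ref{B}), since $D$ is
a squarefree multiple of $q$ congruent to 3 modulo 4. For instance, $D\ge3q$ if
$q\equiv1\pmod 4$, and $D\ge455$ if $m=35$. In all rows but the last two, $m=q$.
\begin{center}
\begin{tabular}{l|l|r|r|l}
$m$&$|C|\le$&$B\ge$&$k$&$\rho_k(B)\ge$\\ \hline\hline
5, 7&1.01*&78&1&1.21\\
11, 13, 17&1.48&140&1&1.53\\
other primes&1.24&82&1&1.248\\
35&2.17*&2691&1&2.50\\
55&1.94*&407&1&1.98\\
65, 77&2.30&1572&1&2.38\\
other products of two primes&2.11&783&1&2.19\\
three or more primes, $35\nmid m$&2.75&19000&1&2.81\\
385&3.41&22662&35&3.57\\
$35p$ with $p\ge13$&3.22&9705&35&3.34\\
four or more primes, $35\mid m$&3.86&354000&35&4.05\\ \hline
$m>q$, $q$ prime&1.09&129&1&1.49\\
$m>q$, $q$ composite&2.03&1035&1&2.27
\end{tabular}
\end{center}

Now let $D$ be even, so that $B\ge16m\sqrt q$. Here $m$ need not be squarefree, and
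we count its distinct prime factors.
\begin{center}
\begin{tabular}{l|l|r|r|l}
$m$&$|C|\le$&$B\ge$&$k$&$\rho_k(B)\ge$\\ \hline\hline
5, 7&1.92*&178&2&2.07\\
others with one prime&2.24&583&2&2.88\\
35&3.51*&3312&2&3.65\\
others with two primes&3.68&6526&2&3.86\\
three or more primes, $35\nmid m$&4.17&305000&2&4.53\\
three primes, $35\mid m$&5.17&120000&70&5.73\\
four or more primes, $35\mid m$&5.85&5600000&70&6.38
\end{tabular}
\end{center}
Every row gives $R>|C|$.\qed

\subsection*{Other ramification}

At the price of a finite exceptional set, the condition on $m$ can be dropped and
(\ref{c3}) can be weakened. The result makes the theorems of \cite{Ro} and
\cite{Ji} uniform in the field.

\begin{thm}\label{unif}
Let $P$ be a finite set of primes. Consider all pairs $(K,\chi)$ such that $D>4$,
$\chi$ satisfies (\ref{c1}) and (\ref{c2}), and each prime factor of $N\ff$ divides
$D$ or lies in $P$. Only finitely many of these pairs have
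$\operatorname{ord}_{s=1}L(s,\chi)>1$.
\end{thm}

\noindent{\bf Remarks.} Some restriction on the conductor is necessary, because
$A(7)$ has infinitely many quadratic twists of rank at least two \cite{Me}.
Quadratic twists of canonical characters by discriminants $d$ that grow with $D$ are
a separate question, which we do not pursue. Liu and Xu \cite{LX} treat
$|d|\ll D^{1/12-\delta}$; see also \cite{YaL}.

Averaging over Galois conjugates is Rohrlich's method. The plan of comparing $R$
with a Liouville sum and estimating $C$ termwise is taken from \cite{MY}. The new
difficulty is the presence of the terms with $a>1$ in (\ref{C}). They involve ideals
of norm as small as $\sqrt D/2$, and there are more of them as $m$ acquires more
prime factors.

\section{The Main Term $R$}

Here we prove (\ref{Rbd}). Let $\lambda$ be Liouville's function, and put
\[R_\lambda(x)=\sum_{n\ge1}\frac{\lambda(n)}n\int_{2\pi n^2/x}^\infty e^{-t}\frac{dt}t .\]
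Multiplying \cite[Proposition 3.1]{MY} by $2\pi/x$ gives the following.

\begin{prop}[Miller--Yang]\label{liou}
For all $x>0$ one has $R_\lambda(x)>0$ and
\[R_\lambda(x)>3.289-5.315\,x^{-1/4}-2.483\,x^{-1/2}.\]
\end{prop}

The second inequality is stated there for $x>1$. For $x\le1$ its right side is
negative, so it follows from the first.

\begin{cor}
If $k\mid D$ is squarefree, then $R>\rho_k(B)$.
\end{cor}

\begin{proof}
We have $\kappa=\lambda*g$, where $g$ is multiplicative and
$g(p^j)=\kappa(p^{j-1})(1+\kappa(p))\ge0$. Hence
$R=\sum_{d\ge1}g(d)d^{-1}R_\lambda(B/d^2)$, and no term is negative. Keep only the
terms with $d\mid k$, for which $g(d)=1$, and apply Proposition~\ref{liou}.
\end{proof}

\section{Explicit Bounds on Remainder Term $C$}

\begin{prop}
Term $C$ satisfies (\ref{C2}). If $m=q$, it also satisfies (\ref{C1}).
\end{prop}

\begin{proof}
Define
\[J(x)=\sum_{v\ge1\text{ odd}}e^{-v^2x},\qquad
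S(Y)=2\int_1^\infty J(x/Y)\log x\,\frac{dx}x .\]
We have $\sum_{u\ge1}ue^{-u^2x}\le1/(2x)$. For $x\le1$ this is
\cite[Lemma 4.2]{MY}, and it extends to $x\ge1$ because each $xe^{-u^2x}$ decreases
there. Also, the sum of $e^{-v^2x}$ over even $v>0$ is at most $J(x)$. For either
parity of $D$ it follows that
\begin{equation}\label{gauss}
\sum_{u,v\ge1}|\e_0(u,v)|\,u\,e^{-u^2x_1-v^2x_2}\le\frac{J(x_2)}{2x_1}.
\end{equation}

Given $a\|m$, write $a=a'r$ and $m/a=b'q/r$. Then $a'b'=m/q$,
$\varphi(m)=a'b'\varphi(q)$, and
\[|f_a(v)|\le|c_{m/a}(v)|=b'\sum_{e\mid q/r,\ b'e\mid v}\varphi_2(e).\]
Insert this and the second integral of (\ref{Phi}) into (\ref{C}). Since $b'e$ is
odd, (\ref{gauss}) applies with $x_1=a^2y/4r$ and $x_2=D(b'e)^2y/4r$. Using
(\ref{B}), we obtain
\begin{equation}\label{CS}
|C|\le\frac1{\varphi(q)}\sum_{a\|m}\ \sum_{e\mid q/r}\frac{\varphi_2(e)}{a'}\,
S\Big(\frac{2\theta r\sqrt q}{\pi e^2}\cdot\frac{a'}{b'}\Big).
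\end{equation}
When $m=q$ we have $a'=b'=1$, and the first inequality of Lemma~\ref{S} below gives
(\ref{C1}). In general we use the second inequality, together with
$a'^{-2/5}b'^{-3/5}\le(q/m)^{2/5}$ and $1.643\,(2/\pi)^{3/5}<1.254$. The sum over
$r$ and $e$ then factors over the primes dividing $q$, and the result is (\ref{C2}).
\end{proof}

\begin{lem}\label{S}
For all $Y>0$ one has $S(Y)\le F(Y)\le1.643\,Y^{3/5}$.
\end{lem}

\begin{proof}
By Poisson summation,
$J(x)=\frac14\sqrt{\pi/x}\,\sum_{j\in\Z}(-1)^je^{-\pi^2j^2/4x}$. Hence
$\Delta(x)=\frac14\sqrt{\pi/x}-J(x)$ is non-negative, and
\[S(Y)=2\sqrt{\pi Y}-2\int_{1/Y}^\infty\Delta(x)\log(xY)\frac{dx}x
\le2\sqrt{\pi Y}-2\int_0^\infty\Delta(x)\log(xY)\frac{dx}x .\]
For $\operatorname{Re}s<1/2$, the Mellin transform of $\Delta$ is
\[-\Gamma(s)(1-4^{-s})\zeta(2s)=\big(1+(\log2\pi^2-\gamma_0)s+\cdots\big)\log2,\]
where $\gamma_0$ is Euler's constant and $\log2\pi^2-\gamma_0=2.4053\ldots$. This
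proves $S(Y)\le F(Y)$ for $Y\ge1$. For $Y<1$ we use that $xJ(x)$ decreases on
$x\ge1$, which gives $S(Y)\le YS(1)\le0.22\,Y$.

The second inequality is clear for $Y<1$. For $Y\ge1$, the derivative of
$F(Y)Y^{-3/5}$ has the sign of
\[(3\log Y+2.215)\log4-\sqrt{\pi Y}.\]
This is concave in $\log Y$ and positive at $Y=1$. So it changes sign only once, near
$Y=201$, where $F(Y)Y^{-3/5}=1.642\ldots$.
\end{proof}

\section{The Central Value}

In this section $W(\chi)=1$, and we prove Theorem~\ref{main}(b) by showing that
$L_\av(1)>0$. The analogue of $R$ is now close to $L(1,\kappa)$, which can be
arbitrarily small, so a termwise bound for $C$ would not suffice. Instead we write
$L_\av(1)$ as a sum of squares of theta values. Identities of this kind originate with
Rodriguez Villegas \cite{RV}, and were applied to quadratic twists by T.~Yang
\cite{YaT}.

For odd $D$ put $\omega(n)=(-1)^n$. For all $D$ put
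\[\Psi(n)=\omega(n)\prod_{p^k\|m}\Psi_p(n),\qquad
\Psi_p(n)=\begin{cases}\eta_p,&p\nmid n,\\ c_{p^k}(n/p^k),&p^k\mid n,\\
0,&\text{otherwise.}\end{cases}\]

\begin{lem}
As $Q$ runs over the $h$ classes of positive binary quadratic forms of discriminant
$-D$,
\[L_\av(1)=\frac{\pi}{\varphi(m)\sqrt D}\sum_QT_Q,\qquad
T_Q=\sum_{x,y\in\Z}\Psi(Q(x,y))\,e^{-\pi Q(x,y)/(m\sqrt D)}.\]
\end{lem}

\begin{proof}
Let $r_K(n)$ count the ideals of norm $n$, with $r_K(0)=h/2$. Hecke's expansion of the
Eisenstein series of weight one \cite{He} states that
\[\frac12\sum_{x,v\in\Z}\frac{\kappa(x)}{(x+vDz)\,|x+vDz|^{2s-2}}\bigg|_{s=1}
=\frac{2\pi}{\sqrt D}\sum_{n\ge0}r_K(n)e^{2\pi inz},\]
where the left side is defined by analytic continuation. If every prime factor of
$d$ divides $D$, then $r_K(dn)=r_K(n)$. Replacing $z$ by $dz$, we see that the
identity remains true with the condition $d\mid v$ on the left and $d\mid n$ on the
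right. By linearity we may insert the weights $f_a(v)$ and $f_a(n)$, or, for even $D$,
the weights $\omega(v)f_a(v)$ and $\omega(n)f_a(n)$.

Take $z=\sqrt{-D}/(2aD)$ and $u=2x$ if $D$ is even. Take
$z=\frac12+\sqrt{-D}/(2aD)$ and $u=2x+vD$ if $D$ is odd. In both cases
$x+vDz=(u+v\sqrt{-D}/a)/2$. Comparison with (\ref{avg}) for $\Phi(N)=N^{-s}$ gives
\[L_\av(1)=\frac{2\pi}{\varphi(m)\sqrt D}\sum_{a\|m}\eta_a\sum_{n\ge0}
r_K(n)\,\omega(n)f_a(n)\,e^{-\pi n/(a\sqrt D)} .\]
Now take $nm/a$ as the variable of summation. This changes neither $r_K$ nor $\omega$.
\end{proof}

\begin{prop}
Every $T_Q$ is non-negative, and $T_Q>0$ for the principal form.
\end{prop}

\begin{proof}
Choose $Q=a_0x^2+a_1xy+a_2y^2$ in its class so that $(a_0,2q)=1$ and $q\mid a_1$, with
$4\mid a_1$ if $D$ is even. If $p^k\|m$, then $p\|a_2$, and so
\[\Psi_p(Q(x,y))=\eta_p\mathbf 1_{p\nmid x}+\mathbf 1_{p^k\mid x}\,c_{p^k}(y).\]
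Also $\omega(Q(x,y))=\iota^y(-1)^{x(y+2\nu)}$. Here $(\iota,\nu)=((-1)^{a_2},\frac12)$
for odd $D$, and $(\iota,\nu)=(-1,\frac{1-w}4)$ for even $D$.

Let $\tau=(a_1+\sqrt{-D})/2a_0$, so that
$Q(x,y)/\sqrt D=|x+y\tau|^2/(2\operatorname{Im}\tau)$. Apply Poisson summation in $x$
modulo $2m$. The dual variable $\xi$ satisfies $\xi\equiv y+2\nu\pmod2$, so we may write
$\xi=n_1+n_2$ and $y=n_2-n_1$ with $n_1,n_2\in\Z+\nu$. The result is
\[T_Q=\sqrt{\frac{2\operatorname{Im}\tau}m}\sum_{n_1,n_2\in\Z+\nu}
\Pi(n_1,n_2)\,t(n_1)\overline{t(n_2)},\]
where
\[t(n)=\iota^{n-\nu}e^{\pi in^2\tau/m},\qquad
\Pi(n_1,n_2)=\prod_{p^k\|m}\big(c_{p^k}(n_1-n_2)+\eta_pc_{p^k}(n_1+n_2)\big).\]
The factor of $\Pi$ at $p$ equals $\frac12\sum_jE_j(n_1)\overline{E_j(n_2)}$, where $j$
runs over $(\Z/p^k)^*$ and $E_j(n)=e^{4\pi ijn/p^k}+\eta_pe^{-4\pi ijn/p^k}$. Thus $\Pi$
is positive semi-definite. It follows that $T_Q\ge0$, and that $T_Q=0$ forces
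\begin{equation}\label{lin}
\sum_{n\in\Z+\nu}\Pi(n,n_0)\,t(n)=0\qquad\text{for every }n_0\in\Z+\nu .
\end{equation}

We refute (\ref{lin}) for the principal form, taking $a_0=1$, with $a_1=q$ for odd $D$
and $a_1=0$ for even $D$. Suppose first that $\nu=0$ and that every $\eta_p$ is 1. For
$n_0=0$, the left side of (\ref{lin}) is a positive multiple of
\[\sum_{j\in(\Z/m)^*}\ \sum_{n\in\Z}e^{2\pi in(j/m+1/2)}e^{-\pi n^2\sqrt D/2m}.\]
Each inner sum is positive, by Poisson summation.

In all other cases the term $n=0$ is absent or has coefficient zero. We have
$t(-n)=wt(n)$ and $\Pi(-n,n_0)=\eta_m\Pi(n,n_0)$. Since $w\eta_m=W(\chi)=1$, we may
restrict (\ref{lin}) to $n>0$. Take $n_0=1-\nu$. Then $\Pi(n_0,n_0)\ne0$, and we show
that the term $n=n_0$ outweighs the others.

Write $n=xn_0$ with $x>1$; if $\nu=\frac12$, then $x$ is odd. The factor at $p$ of
$|\Pi(n,n_0)/\Pi(n_0,n_0)|$ is 1 if $p^k\mid x^2-1$. It is at most $2/(p-2)$ if
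$p^{k-1}\|x^2-1$, and it is zero otherwise. So in each non-zero term we can write
$x^2-1=8lm/q$ (if $\nu=\frac12$) or $x^2-1=lm/q$ (if $\nu=0$) with an integer $l\ge1$.
As $D\ge q$, and $D\ge8q$ when $\nu=0$, this gives $|t(n)/t(n_0)|\le e^{-\pi l/\sqrt q}$.
Relative to the first term, the remaining terms therefore total at most
\[\sum_{l\ge1}e^{-\pi l/\sqrt q}\prod_{p\mid q}\frac{2+(p-4)\mathbf 1_{p\mid l}}{p-2}
\ \le\ \frac1\pi\prod_{p\mid q}\frac{3p-4}{(p-2)\sqrt p}.\]
Here we expanded the product and used
$\sum_{d\mid l}e^{-\pi l/\sqrt q}\le\sqrt q/(\pi d)$, where $l$ runs over the positive
multiples of $d$. The factors at 5 and 7 are less than $1.65$ and $1.29$, and all others
are less than 1. The total is less than $0.68$, which contradicts (\ref{lin}).
\end{proof}

Hence $L_\av(1)>0$, and Theorem~\ref{main}(b) follows from Lemma~\ref{gal}.

\section{Remainder Term $C$ for General Conductors}

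We turn to Theorem~\ref{unif}. We may assume that $2,3\in P$. Throughout, $\delta>0$ is
arbitrarily small, and implied constants depend only on $P$ and $\delta$. It is enough
to prove that the order is at most one when $B$ is large.

Let $G_p^{(k)}\subset G_p$ be the image of the units of $\Z_p+p^k(\OO\otimes\Z_p)$. Then
$G_p^{(k)}\cong\Z_p$, with subgroup of $p$-th powers $G_p^{(k+1)}$, for $k\ge2$. If
$p\mid D$ and $p\ge5$, this holds for all $k\ge0$. Let $c$ be the least positive integer
such that $\e^2$ factors through $G=(\OO/c)^*/(\Z/c)^*$. In this section $q$ is the
product of the primes dividing $c$. The structure of the $G_p$ shows that $\e^2$ is
faithful on a cyclic subgroup $Z\subset G$ of index $T\ll1$, namely the image of
$\prod_{p\in P}G_p^{(2)}\prod_{p\notin P}G_p$. Consequently $m\asymp c$, and each
squarefree divisor of $m$ is $\ll q\ll D$. As in (\ref{B}), we also have
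$B\asymp Dc/\sqrt q$.

If $W(\chi)=-1$, let $\Phi$ be as in (\ref{Phi}). If $W(\chi)=1$, let
$\Phi(N)=e^{-2\pi N/B}/N$. Then $\sum\chi_\av(\fa)\Phi(N\fa)$ is $\frac12L'_\av(1)$ or
$\frac12L_\av(1)$ respectively. We write it as $R+C$, where $R$ comes from the ideals
$n\OO$ with $n\in\Z$.

When $W(\chi)=-1$, the argument of Section 3 applies to the restriction of $\kappa$ to
integers prime to $\ff$, and gives $R\gg1$. When $W(\chi)=1$, Mellin inversion and
Burgess's bound $L(\frac12+it,\kappa)\ll(1+|t|)D^{3/16+\delta}$ \cite{Bu} give
\[R=L(1,\kappa)\prod_{p\mid N\ff}\Big(1-\frac{\kappa(p)}p\Big)
+O\big(B^{-1/4}D^{3/16+\delta}\big).\]
By Siegel's theorem, $R\gg D^{-\delta}$ for large $B$ in both cases. So
Theorem~\ref{unif} follows from Lemma~\ref{gal} and the next estimate.

\begin{prop}
There is a $\delta_0>0$, depending only on $P$, such that $C\ll(Dc)^{-\delta_0}$.
\end{prop}

\begin{proof}
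Ideals of norm greater than $B^{1+\delta}$ contribute negligibly. By Lemma~\ref{supp}
we need only consider the $O(c^\delta)$ classes of the ideals $\fr$ with $r\mid m$. Fix
one of these classes.

Suppose first that $c<D^{1/100}$. We estimate the sum over this class for each
conjugate of $\chi$ separately, using (\ref{loc}) with $\alpha=(u+v\sqrt{-D})/2$. Here
$v\ne0$ and $u\ll(c^2D)^{1/2+\delta}$. Let $D_1$ be the product of the primes $p\mid D$
with $p\notin P$ and $p\nmid m$. These primes contribute the Jacobi symbol
$(\frac{2u}{D_1})$. For fixed $v$, the other factors and the conditions on $\alpha$ are
periodic in $u$, with a period $\ll c^2$ prime to $D_1$. On each residue class of $u$ we
use Burgess's bound $U^{1/2}D_1^{3/16+\delta}$ for a character sum of length $U$
\cite{Bu}. The weight $\alpha r^{-1/2}\Phi(|\alpha|^2/r)$ has size and total variation
$\ll c^{1/2}D^{-1/2+\delta}/|v|$. Partial summation gives $C\ll c^3D^{-1/16+O(\delta)}$,
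which suffices.

Now suppose that $c\ge D^{1/100}$. Call an ideal primitive if no integer greater than 1
divides it. At the cost of a factor $(Dc)^{O(\delta)}$, we may restrict to primitive
$\fa\ne\OO$ with $X\le N\fa<2X$ and $\chi_\av(\fa)\ne0$, for which the integer $n$ of
Lemma~\ref{supp} has a given value. Let $M$ be the number of such ideals, and assume
$M>0$. By that lemma, we must bound $M/\sqrt{nX}$.

A positive binary form of discriminant $-\Delta$ takes a value at most $2X$ at
$O(1+X/\sqrt\Delta)$ primitive vectors. No positive power of a generator $\beta$ of
$\fa^2$ is rational, so $N\fa=|\beta|\ge\sqrt D/2$. Therefore $M\ll X/\sqrt D$. On the
other hand, if $\fa$ and $\gamma\fa$ are both counted, then $\e^2(\gamma)^{2n}=1$. Our
ideals thus lie in at most $2nT$ ring classes modulo $c$, and each ring class corresponds
to a form of discriminant $-Dc^2$. So $M\ll n+nX/(c\sqrt D)$. Together these bounds give
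\[\frac M{\sqrt{nX}}\ll\frac{\sqrt{nX}}{c\sqrt D}+\min\Big(\sqrt{n/X},\ D^{-1/4}\Big).\]
Since $n\ll q$ and $X\le B^{1+\delta}$, the first term is $\ll B^\delta c^{-1/4}$, which is
acceptable. So is the second if $c\le D^{4T}$.

Finally let $c>D^{4T}$. The image of $\beta^T$ in $G$ lies in $Z$ and has squarefree
order, so $\beta^T\in\Z+(c/q)\OO$. As $\beta^T$ is not rational, $N\fa^T\ge c/q$. Hence
$n/X\ll D^2c^{-1/T}\le c^{-1/(2T)}$, which completes the proof.
\end{proof}

\section{Arithmetic Applications}

Let $A_\chi$ be the abelian variety over $\Q$ attached to the newform of $\chi$. By
\cite{GZ} and \cite{KL}, if $L(s,\chi)$ has order $j\le1$ at $s=1$, then $A_\chi(\Q)$ has
rank $j\dim A_\chi$ and $\Sha(A_\chi/\Q)$ is finite. Theorem~\ref{main} therefore gives
the following.

\begin{cor}\label{ab}
Let $\chi$ be as in Theorem~\ref{main}.

(a) The rank of $A_\chi(\Q)$ is $0$ if $W(\chi)=1$, and $\dim A_\chi$ if $W(\chi)=-1$.

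(b) $\Sha(A_\chi/\Q)$ is finite.
\end{cor}

This covers every newform of weight 2 on $\Gamma_0(p^n)$ with complex multiplication,
for all primes $p\ge5$ and all $n$. Indeed, such a form comes from a character of
$\Q(\sqrt{-p})$ satisfying (\ref{c1})--(\ref{c3}).

\begin{proof}[Proof of Corollary~\ref{ap}]
Let $\chi_0$ be a canonical character of $K=\Q(\sqrt{-p})$. By \cite{Gro},
\[L(s,A(p)/H_n)=\prod_\psi L(s,\chi_0\psi)^2,\]
where $\psi$ runs over the $hp^n$ characters of $\operatorname{Gal}(H_n/K)$. Each
$\chi_0\psi$ satisfies the hypotheses of Theorem~\ref{main}, and their newforms make up a
union of Galois orbits. By Faltings' isogeny theorem \cite{Fa}, the restriction of scalars
of $A(p)$ from $H_n$ to $\Q$ is isogenous to the product of the varieties
$A_{\chi_0\psi}^2$, one for each orbit. Corollary~\ref{ab} now proves (b). It also shows
that the rank is twice the number of $\psi$ with $W(\chi_0\psi)=-1$.

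For the $h$ unramified $\psi$, the root number is $w=(\frac2p)$. For the others it is
$w\eta_p$. Taking $\alpha=\sqrt{-p}$ in (\ref{loc}) shows that $\e_p(\sqrt{-p})=-i$, so
the sign $s_p$ in (\ref{eta}) does not depend on $\psi$. Among the $\psi$ of any given
conductor $p^k>1$, the residue $b_p$ takes each non-zero value modulo $p$ equally often.
Hence exactly half of the $h(p^n-1)$ ramified $\psi$ give root number $-1$. The rank is
$h(p^n-1)+h(1-w)=h(p^n-w)$.
\end{proof}

\end{document}
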